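\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{openproblem}[theorem]{Open Problem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\la}{\mathsf a}
\newcommand{\lb}{\mathsf b}
\newcommand{\by}{\mathbf y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\red}{\mathrm{red}}
\newcommand{\gl}{\mathfrak{gl}_n}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Flags}{Fl}
\DeclareMathOperator{\Gr}{Gr}
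\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Murphy's law for singular loci of Hessenberg varieties]{On Murphy's law and singular loci of \\ regular nilpotent Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Regular nilpotent Hessenberg varieties are paved by affine cells, but their singularities can vary within a cell. We show that this variation is universal. The locus where the tangent space exceeds the dimension of the variety by five satisfies Murphy's law, and five irreducible components of the singular locus can meet in any reduced singularity type defined over $\mathbb Q$. In contrast, we classify the components themselves for all abelian Hessenberg functions: they are rational and are indexed by bracket sequences. We also show that the singular locus is almost never a union of Hessenberg-Schubert varieties, which addresses a problem of Abe and Insko.
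\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Hessenberg varieties go back to the work of De Mari, Procesi, and Shayman \cite{DMPS92}. Let $N$ be the nilpotent $n\times n$ Jordan block, and write $[n]=\{1,\dots,n\}$. In this paper, a Hessenberg function is a nondecreasing function $h\colon[n]\to[n]$ such that
\begin{equation}\label{eq:basic}
h(i)>i\qquad(1\le i<n).
\end{equation}
The regular nilpotent Hessenberg variety $\Hess(N,h)$ consists of the complete flags $V_\bullet$ in $\C^n$ with $NV_i\subseteq V_{h(i)}$ for all $i$. It is irreducible \cite{AT10} and a local complete intersection \cite{ADGH18}. Its nonempty intersections with Schubert cells are affine spaces \cite{Tym06}. They are called Hessenberg-Schubert cells, and their closures are called Hessenberg-Schubert varieties.

The singularities of a Schubert variety are constant along Schubert cells, so every locus defined by them is a union of cells. The components of the singular locus were determined in \cite{BW03,Cor03,KLR03,Man01}. One would like a similar theory for $\Hess(N,h)$, and the first results pointed toward one. The singular locus is a union of cells for Peterson varieties, by Insko and Yong \cite{IY12}, and in codimension one, by Escobar, Precup, and Shareshian \cite{EPS22}. Horiguchi and Shirato \cite{HS23} treated $h=(m,n,\dots,n)$ in the opposite big cell and listed the components in the Peterson case; see also \cite{IPW24}.

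For general $h$, Abe and Insko \cite{AI22} characterized the singular permutation flags and decided when $\Hess(N,h)$ is normal. They also found a cell containing both singular and nonsingular points, and they asked when the singular locus is isomorphic to a union of Hessenberg-Schubert varieties \cite[Open Problem~6.1]{AI22}.

We show that this cell is the first sign of a general phenomenon. Hilbert schemes of projective spaces occur inside the singular loci of regular nilpotent Hessenberg varieties, and they do so for almost all $h$. We also determine the irreducible components of the singular locus for all abelian Hessenberg functions, a class in which this universality is already present.

\subsection{Preview of the main results}\label{subsec:preview}

Let $\Sing(h)$ be the singular locus of $\Hess(N,h)$. It is the union of the strata
\[
\Sing_k(h)\coloneqq\{V_\bullet\mid \dim T_{V_\bullet}\Hess(N,h)=\dim\Hess(N,h)+k\}\qquad(k\ge1),
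\]
each of which has the scheme structure defined by minors of the Jacobian matrix.

We call a surjective morphism a \textbf{rational fibration} if it is a composite of open immersions and Zariski locally trivial bundles with smooth rational fibers. Two schemes are \textbf{stably equivalent} if a third scheme has rational fibrations onto both. They then have the same singularity types in the sense of \cite{Vak06}, that is, the same singularities up to smooth morphisms. Moreover, their irreducible components correspond bijectively, and corresponding components are stably birational. A property holds for \textbf{almost all} $h$ if the proportion of Hessenberg functions on $[n]$ for which it fails tends to zero exponentially in $n$.

\begin{theorem}\label{thm:universal}
Let $k\ge3$, and let $\cH$ be a nonempty Hilbert scheme of subschemes of $\PP^{k-1}$ with a fixed Hilbert polynomial of degree at most $k-3$.
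\begin{enumerate}
\item There is a Hessenberg function $h$ with only three values such that an open subscheme of $\Sing_k(h)$ is stably equivalent to $\cH$.
\item For almost all $h$, an open subset of $\Sing_k(h)_\red$ is stably equivalent to $\cH_\red$.
\item For some $h$, there are $k$ irreducible components of $\Sing(h)$ whose reduced intersection has an open subset with a smooth surjection onto a scheme stably equivalent to $\cH_\red$.
\end{enumerate}
\end{theorem}

Vakil proved that every singularity type of finite type over $\mathbb Z$ appears on a Hilbert scheme of surfaces in $\PP^4$ \cite[Theorem~1.1]{Vak06}. Also, a suitable Hilbert scheme of curves in $\PP^3$ has a component dominating the moduli space of curves of genus $25$, which is of general type \cite{HM82}. Hence Theorem~\ref{thm:universal} has the following consequence.

\begin{corollary}[Murphy's law]\label{cor:murphy}
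Every singularity type defined over $\mathbb Q$ appears on $\Sing_5(h)$ for some $h$ with three values. Every reduced one appears on $\Sing_5(h)_\red$ for almost all $h$, and on the reduced intersection of five irreducible components of $\Sing(h)$ for some $h$. For almost all $h$, some irreducible component of $\Sing_4(h)$ is not unirational.
\end{corollary}

Thus a typical $\Hess(N,h)$ cannot be partitioned into finitely many unirational varieties along which the dimension of the tangent space is constant. Three values are optimal, since $\Sing_k(h)$ is a union of cells when $h$ has two values (Example~\ref{ex:two}).

To describe the components of $\Sing(h)$, we encode $h$ by a word $\omega(h)$. It is the shuffle of $\la_1\cdots\la_n$ and $\lb_1\cdots\lb_n$ in which $\lb_i$ precedes $\la_j$ if and only if $i\le h(j)$. We often omit the subscripts. An \textbf{edge} is a pair $(j,i)$ with $j<i\le h(j)$. A subset of $[n]$, possibly empty, is \textbf{connected} if any two consecutive elements of it form an edge.

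Set $\beta\coloneqq h(1)$. Following \cite{HP19}, we call $h$ \textbf{abelian} if $h(j)=n$ for all $j>\beta$. Assume that this holds. A \textbf{marking} $(P,Q)$ of size $m\ge1$ is a choice of $m$ letters $\la_j$ $(j\in P)$ and $m$ letters $\lb_i$ $(i\in Q)$ which form a correct bracket sequence, with $\la$ opening and $\lb$ closing. Then $P\subseteq[\beta]$ and $Q\subseteq[n]\setminus[\beta]$. Let $M\coloneqq[n]\setminus(P\cup Q)$. Let $\inv(P,Q)$ be the number of pairs consisting of a marked $\lb$ and a marked $\la$ to its right. The marking is \textbf{admissible} if
\begin{enumerate}
\item[(A1)] between any two matched letters, the unmarked letters form a correct bracket sequence with $\lb$ opening and $\la$ closing;
\item[(A2)] $M$ is connected;
\item[(A3)] $\inv(P,Q)\ge m-1$.
\end{enumerate}
In Section~\ref{sec:components} we attach to each marking an explicit irreducible subvariety $\Sigma_{P,Q}$ of $\Sing(h)$. Finally, let $\kappa$ be the number of edges $(j,i)$ with $j\le\beta<i$, let $\mu\coloneqq\min(\beta,n-\beta)$, and let $\Pi$ be the Schubert variety $\{V_\bullet\mid V_\beta=\ker N^\beta\}$.

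\begin{theorem}\label{thm:components}
Let $h$ be abelian. The irreducible components of $\Sing(h)$ are the varieties $\Sigma_{P,Q}$ for the admissible markings, together with $\Pi$ when $\kappa\le\mu-2$. They are distinct and rational. For an admissible marking of size $m$, the codimension of $\Sigma_{P,Q}$ in $\Hess(N,h)$ is
\begin{equation}\label{eq:codim}
2\inv(P,Q)-m+1+\#\{\text{edges in }(P\times M)\cup(M\times Q)\}.
\end{equation}
\end{theorem}

\begin{example}
For $h=(3,4,5,6,6,6)$ we have $\omega(h)=\lb^3\,\la_1\lb_4\la_2\lb_5\la_3\lb_6\,\la^3$. The admissible markings are the six markings of size one, together with
\[
(\{1,2\},\{4,6\}),\qquad(\{1,3\},\{5,6\}),\qquad(\{1,2,3\},\{4,5,6\}).
\]
So $\Sing(h)$ has nine components. The last one is the closure of the hypersurface in a cell which appears in \cite[Example~4.10]{AI22}.

For $n=2r+1$ and $h(i)=\min(i+r,n)$, the word has $r$ factors $\la\lb$, and any nonempty set of them is an admissible marking. Thus $\Sing(h)$ can have exponentially many components.
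\end{example}

Our last result concerns the problem of Abe and Insko. We treat equality with a union of Hessenberg-Schubert varieties of $\Hess(N,h)$, and we leave abstract isomorphism open.

\begin{theorem}\label{thm:cells}\mbox{}
\begin{enumerate}
\item For almost all $h$, $\Sing(h)$ is not a union of Hessenberg-Schubert varieties.
\item For abelian $h$, it is such a union if and only if equality holds in \textup{(A3)} for every admissible marking.
\item If $h(h(1))=n$, it is such a union if and only if either $h$ has at most two values, or $\omega(h)=\lb^\beta\la^{p}\lb^{q}\la^{p'}\lb^{q'}\la^{n-p-p'}$ with $\min(p,q,p',q')=1$.
\end{enumerate}
\end{theorem}

\section{Background and tangent spaces}\label{sec:background}

Let $R_m\coloneqq\C[t]/(t^m)$. We identify $\C^n$ with $R\coloneqq R_n$ so that $N$ is multiplication by $t$. The standard flag then consists of the ideals of $R$, and the centralizer of $N$ is $R$. An element $y\in R$ of rank $m$ has image and kernel
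\[
S\coloneqq t^{n-m}R,\qquad K\coloneqq t^mR.
\]
We identify both $S$ and $R/K$ with $R_m$. The word ``near'' refers to the classical topology; a constructible set which is open in this topology is Zariski open.

A \textbf{cut} $c$ of $\omega(h)$ is a position between two letters or at an end. If $j$ letters $\la$ and $i$ letters $\lb$ lie to its left, we set $A_c\coloneqq V_j$ and $B_c\coloneqq V_i$. Then $V_\bullet\in\Hess(N,h)$ if and only if $NA_c\subseteq B_c$ for all $c$. Define
\begin{align*}
Y(V_\bullet)&\coloneqq\{y\in R\mid yV_{h(j)}\subseteq V_{j-1}\text{ for all }j\}\\
&\phantom{:}=\{y\in R\mid yB_c\subseteq A_c\text{ for all }c\}.
\end{align*}

\begin{proposition}\label{prop:tangent}
For every $V_\bullet\in\Hess(N,h)$, we have
\[
\dim T_{V_\bullet}\Hess(N,h)=\dim\Hess(N,h)+\dim Y(V_\bullet).
\]
Consider the scheme of pairs $(V_\bullet,Y)\in\Hess(N,h)\times\Gr(k,R)$ with $YB_c\subseteq A_c$ for all $c$. Its open subscheme where $\dim Y(V_\bullet)=k$ is isomorphic to $\Sing_k(h)$.
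\end{proposition}

\begin{proof}
Let $H$ be the bundle on the flag variety with fibers $\{x\in\gl\mid xV_j\subseteq V_{h(j)}\text{ for all }j\}$. By \cite[Proposition~3.7]{ADGH18}, the zero scheme of the section $N$ of $\gl/H$ is the reduced variety $\Hess(N,h)$, and its codimension is the rank of $\gl/H$. The differential of this section is $\xi\mapsto[N,\xi]$. So the cokernel of the Jacobian matrix is the sheaf $\gl/(H+[N,\gl])$.

Under the trace form, the annihilator of $[N,\gl]$ is $R$, and the annihilator of $H$ is given by the conditions $yV_{h(j)}\subseteq V_{j-1}$. Hence the fiber of the cokernel is dual to $Y(V_\bullet)$, which proves the formula. The scheme of pairs is the Grassmannian of rank $k$ quotients of the cokernel. Over the open set where the fibers have dimension at most $k$, this Grassmannian is the subscheme on which the cokernel is locally free of rank $k$.
\end{proof}

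The linear algebra in this proof is that of the nilpotent-centralizer method of Garnett and Shader \cite{GS13}. The annihilator of $H$ also plays a central role in \cite{BC20}.

\begin{example}\label{ex:two}
At a permutation flag $w_\bullet$, the space $Y(w_\bullet)$ is spanned by the powers $t^d$ such that $w^{-1}(i+d)>h(w^{-1}(i))$ for all $i\le n-d$. This recovers \cite[Theorem~1.1]{AI22}. If $h$ has two values, the conditions on $y$ involve only its kernel and its image, which are ideals. So $Y(V_\bullet)$ is then constant on each cell.
\end{example}

The form on $R$ given by the coefficient of $t^{n-1}$ in a product makes every $y\in R$ self-adjoint. Hence $V_i\mapsto V_{n-i}^\perp$ preserves $Y(V_\bullet)$, and it identifies $\Hess(N,h)$ with the variety whose word is obtained by reversing $\omega(h)$ and exchanging $\la$ and $\lb$. We refer to this as \textbf{duality}.

For $M\subseteq[n]$, let $\Hess_M$ be the Hessenberg variety defined by the letters of $\omega(h)$ with subscripts in $M$. If $M$ is connected, then $\Hess_M$ meets the open Schubert cell, and we call the intersection its \textbf{open cell}. For a flag in this cell, the line contains a generator of $R_{|M|}$ and the hyperplane contains no nonzero ideal. For general $M$, the variety $\Hess_M$ is the product of those of the connected pieces of $M$. It is therefore irreducible and rational, and its dimension is the number of edges in $M\times M$.

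Let $P,Q\subseteq[n]$ be disjoint sets of size $m$. A flag has \textbf{type} $(P,Q)$ if $\dim(V_j\cap S)$ jumps exactly at $j\in P$ and $\dim(V_i+K)/K$ jumps exactly at $i\in Q$. These flags form an orbit of the stabilizer of $S\subseteq K$. Taking induced flags makes this orbit an affine space bundle over
\begin{equation}\label{eq:bundle}
\Flags(S)\times\Flags(K/S)\times\Flags(R/K).
\end{equation}
We write $F$ and $E$ for the induced flags on $S$ and $R/K$, and $F^j$, $E^j$ for their members of dimension $j$. We also set $F_c\coloneqq A_c\cap S$ and $E_c\coloneqq(B_c+K)/K$. Let $X_{P,Q}$ be the set of flags of type $(P,Q)$ in $\Hess(N,h)$. It is a union of cells.

\section{Hilbert schemes inside $\Hess(N,h)$}\label{sec:hilbert}

\subsection{Products of subspaces of $R_m$}\label{subsec:products}

Fix $k$ and $\cH$ as in Theorem~\ref{thm:universal}, and let $\C[x]=\C[x_1,\dots,x_k]$. We regard the points of $\cH$ as saturated ideals $I$. As in the constructions of Grothendieck and Gotzmann \cite{Got78}, we record $I$ by two consecutive graded pieces. We then evaluate these on a long jet.

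Choose $d>2k^2$ such that all $I\in\cH$ are $(d-2k^2)$-regular \cite[Lecture~14]{Mum66}; the margin $2k^2$ is used only in Section~\ref{sec:intersections}. The spaces $I_d$ and $I_{d+1}$ form vector bundles on $\cH$, of ranks $r$ and $s$ say, and $2\le r\le s$. The map $I\mapsto I_d$ embeds $\cH$ in a Grassmannian. Each $I_{\ge d}$ is generated by $I_d$, and its relations are generated by linear ones \cite{EG84}.

Let $e=\max(r,2d+1)$, and fix $m\ge\max(2s,(e+1)^{k-1})$. Let
\[
\cW\subseteq\cH\times R_m^k\times(1+tR_m)
\]
be the open subscheme of triples $(I,\by,u)$ such that
\begin{itemize}
\item evaluation at $\by$ is injective on $\C[x]_e$, and hence on $\C[x]_j$ for $j\le e$;
\item some element of $I_d$ does not vanish at $\by(0)\in\C^k$.
\end{itemize}
The first condition holds for $y_1=1$ and $y_i=t^{(e+1)^{i-2}}$ $(i\ge2)$. So, for fixed $I$, both conditions are nonempty and open in $\by$. Thus $\cW\to\cH$ is a rational fibration.

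Let $\cP$ be the scheme of triples
\[
(Y,U,U')\in\Gr(k,R_m)\times\Gr(r,R_m)\times\Gr(s,R_m)\quad\text{with }YU\subseteq U',
\]
and let $\widetilde\cP\to\cP$ be the $\GL_k$-bundle of bases of $Y$. Define
\[
\Phi\colon\cW\to\widetilde\cP,\qquad(I,\by,u)\mapsto(\by,\ uI_d(\by),\ uI_{d+1}(\by)).
\]
Below, $\Lambda$ is a local Artinian $\C$-algebra with residue field $\C$. We use the following consequence of Nakayama's lemma: a map from a finite $\Lambda$-module to a finite free one is split injective if its reduction is injective. For example, at a $\Lambda$-point of $\cW$, evaluation is injective on $\Lambda[x]_j$ for $j\le e$.

\begin{lemma}\label{lem:cancel}
Let $(I,\by,u)\in\cW(\Lambda)$, $z\in R_m\otimes\Lambda$, and $\epsilon\in\{0,1\}$. If $zI_d(\by)\subseteq\Lambda[x]_{d+\epsilon}(\by)$, then $z\in\Lambda[x]_\epsilon(\by)$.
\end{lemma}

\begin{proof}
Choose $g\in I_d$ such that $g(\by)$ is a unit. Since $I$ has codimension at least two, there is $g'\in I_d$ such that the reductions of $g$ and $g'$ are coprime. Then $g,g'$ is a regular sequence in $\Lambda[x]$. Write $zg(\by)=f(\by)$ and $zg'(\by)=f'(\by)$. The form $fg'-f'g$ has degree at most $e$ and vanishes at $\by$, so it is zero. Hence $g$ divides $f$, and $z=(f/g)(\by)$.
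\end{proof}

\begin{proposition}\label{prop:open}
The morphism $\Phi$ is an open immersion. The image $\cP^\circ$ of $\cW$ in $\cP$ is an open subscheme stably equivalent to $\cH$. At every point of $\cP^\circ$, the space $Y$ contains a unit and
\begin{equation}\label{eq:colon}
Y=\{z\in R_m\mid zU\subseteq U'\}.
\end{equation}
\end{proposition}

\begin{proof}
The space $Y$ contains a unit because $\by(0)\ne0$, and Lemma~\ref{lem:cancel} with $\epsilon=1$ gives \eqref{eq:colon}. With $\epsilon=0$, the lemma shows that $\by$ and $uI_d(\by)$ determine $u$, and hence $I_d$. So $\Phi$ is injective on $\Lambda$-points. It remains to show that every $(\by,U,U')\in\widetilde\cP(\Lambda)$ reducing to a point $\Phi(I,\by_0,u_0)$ comes from $\cW(\Lambda)$. Then $\Phi$ is \'etale and injective, hence an open immersion, and the claim about $\cP^\circ$ follows.

Choose a basis $f_1,\dots,f_r$ of $U$ such that $f_1$ is a unit. The multiplication map $\C[x]_1\otimes U\to U'$ is surjective, since its reduction is. Its kernel $L$ is therefore free, and it reduces to the space of linear relations of $I_d$. Let $\cM$ be the graded $\Lambda[x]$-module with generators $f_i$ in degree zero and relations $L$. Then
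\[
\cM\otimes_\Lambda\C\cong I_{\ge d}(d).
\]

We first prove that $\cM$ is flat over $\Lambda$. At the point $\by_0(0)$, the reduction of the relation matrix has rank $r-1$, and its kernel is spanned by a vector with nonzero first entry. So there are $r-1$ relations whose signed maximal minors $\Delta_1,\dots,\Delta_r\in\Lambda[x]_{r-1}$ are such that $\Delta_1(\by)$ is a unit. After evaluation at $\by$, every solution of these $r-1$ linear equations in $R_m\otimes\Lambda$ is a multiple of $(\Delta_i(\by))$. In particular, $(f_i)$ is a unit multiple of $(\Delta_i(\by))$.

It follows that for every relation $\sum\ell_i\otimes f_i\in L$, the form $\sum\ell_i\Delta_i$ vanishes at $\by$. Its degree is $r\le e$, so it is zero. Thus $f_i\mapsto\Delta_i$ defines a homomorphism $\cM\to\Lambda[x](r-1)$. Its reduction is a nonzero map from a torsion-free module of rank one, so the reduction is injective. Hence the homomorphism is split injective in each degree, and $\cM$ is flat.

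The sheaf of $\cM$ on $\PP^{k-1}_\Lambda$ therefore has a finite locally free resolution, and so it has a determinant \cite{KM76}. This line bundle deforms $\mathcal O(d)$, and so it is isomorphic to $\mathcal O(d)$. Away from the zero set of $I$, the sheaf is invertible and equals its determinant. That zero set has codimension at least two, so sections of $\mathcal O(d)$ extend across it. Hence the $f_i$ give forms $g_i\in\Lambda[x]_d$ which satisfy the relations $L$.

The reduction of the resulting map $\cM\to\Lambda[x](d)$ is a nonzero scalar multiple of the inclusion of $I_{\ge d}(d)$. So this map is also split injective in each degree. Thus the $g_i$ define a point $I'\in\cH(\Lambda)$, and they form a basis of $I'_d$. Both $(f_i)$ and $(g_i(\by))$ solve the $r-1$ equations above, so $f_i=ug_i(\by)$ for a unit $u$. Rescaling the $g_i$, we may assume that $u(0)=1$. Then $(\by,U,U')=\Phi(I',\by,u)$.
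\end{proof}

By \eqref{eq:colon}, forgetting $Y$ identifies $\cP^\circ$ with an open subscheme of the locus in $\Gr(r,R_m)\times\Gr(s,R_m)$ where the right side of \eqref{eq:colon} has dimension $k$. Set
\[
\Omega\coloneqq\{(F,E)\in\Flags(R_m)\times\Flags(R_m)\mid(E^r,F^s)\in\cP^\circ\}.
\]
This is a flag bundle over $\cP^\circ$, so it is stably equivalent to $\cH$.

\subsection{Hessenberg functions with three values}

The following theorem proves Theorem~\ref{thm:universal}~(1).

\begin{theorem}\label{thm:three}
Let $n=2m$ and
\[
h(j)=\begin{cases}m&(1\le j\le s),\\ m+r&(s<j\le m),\\ 2m&(m<j\le 2m).\end{cases}
\]
Then $\Omega$ is isomorphic to an open subscheme of $\Sing_k(h)$.
\end{theorem}

\begin{proof}
The conditions on a pair $(V_\bullet,Y)$ in Proposition~\ref{prop:tangent} are
\[
YV_m=0,\qquad YV_{m+r}\subseteq V_s,\qquad YR\subseteq V_m.
\]
Consider the open subscheme of pairs where $Y\not\subseteq t^{m+1}R$. We claim that $V_m=S$ holds on it scheme-theoretically.

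At a $\Lambda$-point, choose $y\in Y$ whose reduction has rank $m$. By Weierstrass preparation, $y$ is a unit times a monic polynomial $g\in\Lambda[t]$ of degree $m$. The conditions give $y^2=0$, and hence $g^2=t^{2m}$ in $\Lambda[t]$. The leading coefficient of $g+t^m$ is a unit, so $g=t^m$. Now $yR\subseteq V_m$ gives $V_m=S\otimes\Lambda$, which proves the claim.

When $V_m=S$, the conditions $NV_j\subseteq V_{h(j)}$ hold automatically. The conditions on $Y$ become $Y\subseteq S\cong R_m$ and $YE^r\subseteq F^s$. So our open subscheme is the bundle of flags $(F,E)$ over the open part of $\cP$ where $Y$ contains a unit. Its restriction to $\cP^\circ$ is $\Omega$, and there $Y(V_\bullet)=Y$ by \eqref{eq:colon}. Proposition~\ref{prop:tangent} completes the proof.
\end{proof}

\begin{remark}
This variety $\Hess(N,h)$ is normal by \cite[Theorem~1.3]{AI22}, and $h$ is abelian.
\end{remark}

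\subsection{Almost all Hessenberg functions}\label{subsec:almost}

Let $\omega_0$ be a correct bracket sequence with $m$ opening letters $\la$ and $m$ closing letters $\lb$. Suppose that $\omega(h)$ contains the string of consecutive letters
\begin{equation}\label{eq:factor}
\lb^{m+2}\,\la\,\omega_0\,\lb.
\end{equation}
This holds for almost all $h$. Indeed, at most $4^n(1-2^{-\ell})^{\lfloor2n/\ell\rfloor}$ words of length $2n$ avoid a given string of length $\ell$, while there are $\frac1n\binom{2n-2}{n-1}$ Hessenberg functions on $[n]$.

Let $P=\{p+1,\dots,p+m\}$ and $Q=\{q+1,\dots,q+m\}$ be the sets of subscripts of the letters $\la$ and $\lb$ in $\omega_0$. From \eqref{eq:factor} we obtain
\[
p\ge1,\qquad h(p)=q\ge p+m+1,\qquad h(p+m+1)\ge q+m+1.
\]
Hence $P$ and $Q$ are disjoint, and any two elements of $P$, or of $Q$, form an edge. The complement $M$ of $P\cup Q$ is connected and contains $1$ and $n$. Let $X^\circ\subseteq X_{P,Q}$ be the open subset where the induced flag on $K/S$ lies in the open cell of $\Hess_M$.

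\begin{lemma}\label{lem:window}\mbox{}
\begin{enumerate}
\item There is a rational fibration $G\to X^\circ$ whose composite with $(F,E)\colon X^\circ\to\Flags(R_m)\times\Flags(R_m)$ is a rational fibration.
\item For $V_\bullet\in X^\circ$, we have $Y(V_\bullet)=\{y\in S\mid yE_c\subseteq F_c\text{ for all }c\}$.
\item Let $V_\bullet\in X^\circ$, and let $y\in Y(V_\bullet)$ have rank $m$. If $V'_\bullet\in\Hess(N,h)$ and $y'\in Y(V'_\bullet)$ are near $V_\bullet$ and $y$, then $V'_\bullet\in X^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $G$ consist of the bases $v_1,\dots,v_n$ of $R$ whose flag lies in $X^\circ$ and which satisfy $v_j\in S$ for $j\in P$ and $v_j\in K$ for $j\in M$. It is a principal bundle over $X^\circ$ for a connected solvable group, so $G\to X^\circ$ is a rational fibration.

Choose any bases of $S$ and $R/K$, and a basis of $K/S$ whose flag lies in the open cell of $\Hess_M$. To obtain a point of $G$, we lift first the basis of $K/S$ and then that of $R/K$, so that the entries $(i,j)$ of the matrix of $N$ vanish for $i>h(j)$. Call these entries forbidden. They already vanish in the three diagonal blocks. Changing a lift by $\xi\colon K/S\to S$, or by $\xi\colon R/K\to K$, changes the corresponding block of $N$ by $N\xi-\xi N$. We claim that at each step this linear map surjects onto the forbidden entries of the block. The possible lifts then form a tower of two affine space bundles, which proves (1).

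A linear combination of forbidden entries which vanishes on all $N\xi-\xi N$ has the form $\tr(\psi\,\cdot)$ for an $R$-linear map $\psi$ in the opposite direction. Column $n$ has no forbidden entry. So at the first step, the image of $\psi\colon S\to K/S$ is a submodule of the hyperplane of the induced flag, and $\psi=0$. Row $1$ has no forbidden entry. So at the second step, $\psi\colon K\to R/K$ kills the generator $v_1$ of $K$, and $\psi=0$.

(2) An element of $Y(V_\bullet)$ kills $V_1$, which generates $K$, so it lies in $S$. For $y\in S$, the conditions $yB_c\subseteq A_c$ and $yE_c\subseteq F_c$ are the same.

(3) The rank of $y'$ is at least $m$ by semicontinuity. It is at most $m$ because $y'$ kills $V'_1\not\subseteq t^{m+1}R$. The open conditions $V'_p\cap S=0$ and $V'_{q+m}+K=R$ hold. The cuts at the two ends of $\omega_0$ give $y'V'_q\subseteq V'_p$ and $y'V'_{q+m}\subseteq V'_{p+m}$. Hence $V'_q\subseteq K$ and $S\subseteq V'_{p+m}$. So $V'_\bullet$ has type $(P,Q)$, and $X^\circ$ is open in $X_{P,Q}$.
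\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}~\textup{(2)}]
Take $\omega_0=\la^s\lb^r\la^{m-s}\lb^{m-r}$, and let $\Omega_h\subseteq X^\circ$ be the reduced preimage of $\Omega$. By Lemma~\ref{lem:window}~(1), it is stably equivalent to $\Omega_\red$, and hence to $\cH_\red$. By part (2), we have $Y(V_\bullet)=\{y\in R_m\mid yE^r\subseteq F^s\}$ on $X^\circ$. So $\Omega_h$ is open in $X^\circ\cap\Sing_k(h)$.

The spaces $Y(V_\bullet)$ form a vector bundle on $\Sing_k(h)$, and at a point of $\Omega_h$ the fiber contains an element of rank $m$. By part (3), all nearby points of $\Sing_k(h)$ lie in $X^\circ$. Thus $\Omega_h$ is open in $\Sing_k(h)_\red$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cells}~\textup{(1)}]
Take $m=3$ and $\omega_0=\la\lb\la\lb\la\lb$. On $X^\circ$ we have $Y(V_\bullet)=\{y\in R_3\mid yE^1\subseteq F^1,\ yE^2\subseteq F^2\}$. The part of $X^\circ$ where $F$ and $E$ lie in the open Schubert cell is a single Hessenberg-Schubert cell $C$. By Lemma~\ref{lem:window}~(1), every such pair $(F,E)$ occurs in $C$.

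Let $E=(\langle1\rangle\subset\langle1,t\rangle)$. A point of $C$ with $F=(\langle1\rangle\subset\langle1,t+t^2\rangle)$ is nonsingular. A point $V_\bullet\in C$ with $F=E$ has $Y(V_\bullet)=\C y$, where $y$ has rank $3$. By compactness of $\PP(R)$, every singular point $V'_\bullet$ near $V_\bullet$ has an element of $Y(V'_\bullet)$ near $y$. It therefore lies in $C$ by Lemma~\ref{lem:window}~(3).

If $\Sing(h)$ were a union of closures of cells, then some cell contained in $\Sing(h)$ would have $V_\bullet$ in its closure. That cell would meet $C$, and so it would equal $C$. This is a contradiction.
\end{proof}

\section{Irreducible components of the singular locus}\label{sec:components}

In this section $h$ is abelian. We assume $\beta<n$, since otherwise $\Hess(N,h)$ is the flag variety. It suffices to consider the cuts between $\lb_\beta$ and $\la_{\beta+1}$, because the conditions at the other cuts follow from these. For such cuts, $A_c\subseteq V_\beta\subseteq B_c$.

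\subsection{The strata attached to markings}

Let
\[
Z\coloneqq\{(V_\bullet,[y])\in\Hess(N,h)\times\PP(R)\mid y\in Y(V_\bullet)\}.
\]
By Proposition~\ref{prop:tangent}, the projection $\pi\colon Z\to\Sing(h)$ is proper and surjective. Let $(V_\bullet,[y])\in Z$, where $y$ has rank $m$. Since $yV_\beta=0$ and $yR\subseteq V_\beta$, we have $S\subseteq V_\beta\subseteq K$. Set
\[
T_c\coloneqq yB_c,\qquad\bar A_c\coloneqq(A_c+S)/S,\qquad\bar B_c\coloneqq(B_c\cap K)/S.
\]
The inclusions $T_c\subseteq F_c$ show that the type $(P,Q)$ of $V_\bullet$ is a marking. Thus $Z$ is the disjoint union of locally closed subsets $Z_{P,Q}$ indexed by the markings. We define
\[
\Sigma_{P,Q}\coloneqq\overline{\pi(Z_{P,Q})}.
\]

The \textbf{height} of a cut $c$ is the number of matched pairs enclosing it. It equals $\dim F_c-\dim T_c$. When a matched pair is given, we write $c^-,c$ for the cuts just before and after its opening letter, and $c',c^+$ for the cuts just before and after its closing letter.

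\begin{lemma}\label{lem:strata}
The varieties $X_{P,Q}$ and $Z_{P,Q}$ are irreducible and rational, and
\[
\dim Z_{P,Q}=\dim X_{P,Q}-\inv(P,Q)+m-1.
\]
The difference $\dim\Hess(N,h)-\dim Z_{P,Q}$ is given by \eqref{eq:codim}.
\end{lemma}

\begin{proof}
For a flag of type $(P,Q)$ we have $A_c\subseteq K$ and $S\subseteq B_c$. So $NA_c\subseteq B_c$ is equivalent to $N\bar A_c\subseteq\bar B_c$. Hence $X_{P,Q}$ is the restriction of the affine space bundle over \eqref{eq:bundle} to $\Flags(S)\times\Hess_M\times\Flags(R/K)$. The rank of this bundle is the number of pairs $j<i$ in $(M\times P)\cup(Q\times M)$, and all of these are edges. Therefore the codimension of $X_{P,Q}$ is the number of edges in $(P\times Q)\cup(P\times M)\cup(M\times Q)$. Exactly $\inv(P,Q)$ of them lie in $P\times Q$.

Let $D$ be the variety of pairs of flags $(F,T)$ in $S$ with $T_c\subseteq F_c$ for all $c$. Choosing the members of $T$ one at a time shows that $D$ is a tower of projective bundles over $\Flags(S)$, of codimension $\inv(P,Q)$ in $\Flags(S)^2$. The classes $[y]$ of rank $m$ form an affine space $\C^{m-1}$. So $Z_{P,Q}$ is an affine space bundle, of the same rank as above, over $D\times\Hess_M\times\C^{m-1}$. The claims follow.
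\end{proof}

\begin{lemma}\label{lem:general}
A general point $(V_\bullet,[y])$ of $Z_{P,Q}$ has the following properties.
\begin{enumerate}
\item $Y(V_\bullet)$ has no nonzero element of rank less than $m$ if and only if \textup{(A3)} holds.
\item If \textup{(A2)} holds and $V'_\bullet$ is near $V_\bullet$, then all elements of $Y(V'_\bullet)$ have rank at most $m$.
\item If a cut $e$ lies inside a matched pair and has the same height as $c$, then $F_e=F_c+T_e$.
\item If \textup{(A1)} holds, then $A_{c'}\cap N^{-1}B_c=A_c+F_{c'}$ for every matched pair.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The elements of $Y(V_\bullet)$ of rank at most $m$ are the products $zy$, where $z\in R_m$ satisfies $zT_c\subseteq F_c$ for all $c$. These are $\inv(P,Q)$ linear conditions on $z$. If (A3) fails, the space of solutions has dimension at least two, so it contains a nonzero element of $tR_m$.

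If (A3) holds, it suffices to find one point of $D$ at which all solutions are scalars. We may assume $m\ge2$. Let $\lambda_i$ be the number of marked letters $\la$ after the $i$th marked $\lb$. The $\lambda_i$ are nonincreasing, and $\lambda_i\le m-i$. Let $l$ be minimal with $\lambda_1+\dots+\lambda_l\ge m-1$. Set
\[
\nu_i=\lambda_1+\dots+\lambda_{i-1}\quad(i<l),\qquad\nu_l=m-1-\lambda_l.
\]
These numbers increase strictly, and the intervals $[\nu_i,\nu_i+\lambda_i-1]$ for $i\le l$ have union $[0,m-2]$. For $i>l$, choose successively an unused $\nu_i\in[0,m-1-\lambda_i]$; this interval has at least $i$ elements. Then
\[
F^j=\langle1,t,\dots,t^{j-1}\rangle,\qquad T^i=\langle t^{\nu_1},\dots,t^{\nu_i}\rangle
\]
is a point of $D$. The condition $zt^{\nu_i}\in F^{m-\lambda_i}$ kills the coefficient of $t^{m-1-j}$ in $z$ for $j\in[\nu_i,\nu_i+\lambda_i-1]$. Hence $z$ is a scalar.

(2) If $P=[\beta]$, this follows from $y'R\subseteq V'_\beta$ for $y'\in Y(V'_\bullet)$. Otherwise $M$ meets $[\beta]$. The induced flag on $K/S$ lies in the open cell, so $V_\beta\not\subseteq t^{m+1}R$. The same holds for $V'_\beta$, which is killed by $y'$.

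(3) This is an open condition on $D$. Take a basis of $S$ indexed by the matched pairs. Let $F_e$ be spanned by the pairs opened before $e$, and $T_e$ by those closed before $e$. The condition holds at this point of $D$.

(4) It suffices to show that $N\colon\bar A_{c'}/\bar A_c\to\bar B_{c'}/\bar B_c$ is injective at one point of $\Hess_M$. Let $\la_{j_1},\dots,\la_{j_l}$ and $\lb_{i_1},\dots,\lb_{i_l}$ be the unmarked letters inside the pair, in order. By (A1), we have $i_\nu\le h(j_\nu)$ for all $\nu$. List the elements of $M$ as follows: first the other elements greater than $\beta$, then $j_1,i_1,\dots,j_l,i_l$, and then the rest. Place $1,t,t^2,\dots$ at these positions in this order. The resulting permutation flag lies in $\Hess_M$, and for it the map is bijective.
\end{proof}

Set $M_1\coloneqq M\cap[\beta]$ and $M_2\coloneqq M\setminus[\beta]$. Any two elements of $M_1$, or of $M_2$, form an edge. So (A2) fails exactly when both sets are nonempty and $M_1\times M_2$ contains no edge.

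\begin{lemma}\label{lem:noedge}
We have $X_{P,Q}\subseteq\Pi$ if and only if $M_1\times M_2$ contains no edge. In that case,
\[
\dim Z_{P,Q}\le\dim\Pi-\kappa+m-1.
\]
\end{lemma}

\begin{proof}
If there is no such edge, then $V_\beta/S$ is $N$-stable, so $V_\beta$ is an ideal. If there is one, then $M$ is connected. On the open cell of $\Hess_M$, the proper subspace $V_\beta/S$ then contains a generator, so it is not $N$-stable.

Assume that there is no such edge. Then $(M_1\times Q)\cup(P\times M_2)$ contains $\kappa-\inv(P,Q)$ edges. Each unmarked $\la$ is preceded by at least as many marked letters $\la$ as marked letters $\lb$. So $P\times M_1$ contains at least as many edges as $M_1\times Q$. Likewise, $M_2\times Q$ contains at least as many edges as $P\times M_2$. Hence \eqref{eq:codim} is at least $2\kappa-m+1$. Since $\Pi$ has codimension $\kappa$ in $\Hess(N,h)$, the inequality follows.
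\end{proof}

\subsection{Maximal strata}

\begin{proposition}\label{prop:Z}
The closure of $Z_{P,Q}$ is an irreducible component of $Z$ if and only if \textup{(A1)} and \textup{(A2)} hold.
\end{proposition}

\begin{proof}
Let $(V_\bullet,[y])$ be a general point of $Z_{P,Q}$.

Assume (A1) and (A2), and let $(V'_\bullet,[y'])\in Z$ be near this point. By semicontinuity and Lemma~\ref{lem:general}~(2), the rank of $y'$ is $m$. Set $\delta(e)\coloneqq\dim F_e-\dim F'_e\ge0$. We prove $\delta(e)=0$ by induction on the height of $e$. At height zero,
\[
\dim F'_e\ge\dim T'_e\ge\dim T_e=\dim F_e.
\]
Otherwise, take the innermost matched pair enclosing $e$. By semicontinuity and Lemma~\ref{lem:general}~(3),
\[
\dim(A'_c+F'_e)\ge\dim(A'_c+T'_e)\ge\dim(A_c+T_e)=\dim(A_c+F_e).
\]
This says that $\delta(e)\le\delta(c)$. Since $NS\subseteq S\subseteq B'_c$, Lemma~\ref{lem:general}~(4) similarly gives
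\[
\dim(A'_c+F'_{c'})\le\dim(A'_{c'}\cap N^{-1}B'_c)\le\dim(A_c+F_{c'}).
\]
This says that $\delta(c)\le\delta(c')$. Finally $\delta(c')=\delta(c^+)$, which is zero by induction. So $\dim(V'_j\cap S)$ jumps exactly at $P$. By duality the same holds for $Q$. Thus $Z$ coincides with $Z_{P,Q}$ near our point.

Next assume that (A1) fails for some matched pair. Then the unmarked word inside it has a prefix with more letters $\la$ than $\lb$, or a suffix with more letters $\lb$ than $\la$. By duality we may assume the former. Let the prefix end at the cut $e$. The map $N\colon\bar A_e/\bar A_c\to\bar B_e/\bar B_c$ has a kernel, so there is
\[
v\in A_e\quad\text{with}\quad Nv\in B_c,\quad v\notin A_c+S.
\]
The height of $c^-$ is less than that of $c'$. So $F_{c^-}+T_{c'}$ is a proper subspace of $F_{c'}=F_c+T_{c'}$. Hence some linear form $\theta$ on $V_\beta$ vanishes on $A_{c^-}+T_{c'}$ but not on $F_c$.

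For small $\varepsilon\ne0$, apply $x\mapsto x+\varepsilon\theta(x)v$ to $V_1,\dots,V_\beta$, and keep the other subspaces. Call the new flag $V'_\bullet$. The space $A_f$ changes only for cuts $f$ from $c$ to $e$. For these cuts, $Nv\in B_f$ and $T_f$ is fixed pointwise. Hence $(V'_\bullet,[y])\in Z$. But $A'_c\cap S=F_c\cap\ker\theta$ is smaller than $F_c$, so this point is not in the closure of $Z_{P,Q}$. Thus that closure is not a component.

Finally, assume that (A2) fails. Then $m<\mu$, and $Z_{P,Q}\subseteq\pi^{-1}(\Pi)$. The set $\pi^{-1}(\Pi)$ is locally cut out of $\Pi\times\PP(t^{n-\mu}R)$ by $\kappa$ equations. So all its components have dimension at least $\dim\Pi-\kappa+\mu-1$. This exceeds $\dim Z_{P,Q}$ by Lemma~\ref{lem:noedge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:components}]
Let $(P,Q)$ be admissible, and let $(V_\bullet,[y])\in Z_{P,Q}$ be general. By Lemma~\ref{lem:general}~(1) and (2), we have $Y(V_\bullet)=\C y$. So $\pi^{-1}(V_\bullet)$ is a single point, and by Proposition~\ref{prop:Z} it lies on only one component of $Z$. Hence $\Sigma_{P,Q}$ is a component of $\Sing(h)$, it is birational to $Z_{P,Q}$, and it determines $(P,Q)$. Lemma~\ref{lem:strata} gives its rationality and its codimension.

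Conversely, by Proposition~\ref{prop:Z}, every component of $\Sing(h)$ equals $\Sigma_{P,Q}$ for a marking which satisfies (A1) and (A2). Suppose that (A3) fails. We show that $\kappa\le\mu-2$ and $\Sigma_{P,Q}=\Pi$.

By Lemma~\ref{lem:general}~(1), our component is contained in, and so equal to, $\Sigma_{P_0,Q_0}$ for a marking of smaller size. By Lemma~\ref{lem:general}~(2), that marking violates (A2). This gives $\Sigma_{P,Q}\subseteq\Pi$. It also gives $h(\beta)<n$, since otherwise $\beta$ is never marked and forms an edge with every other element. As $Z_{P,Q}$ maps onto $\Hess_M$, we obtain $X_{P,Q}\subseteq\Pi$. By Lemma~\ref{lem:noedge} and (A2), one of $M_1$, $M_2$ is empty, and so $m=\mu$.

By (A1), no unmarked letter now lies inside a matched pair. The marked word is not a concatenation of two bracket sequences of sizes $m_1,m_2\ge1$, since this would give $\inv(P,Q)\ge m_1m_2\ge m-1$. Hence the marked letters are consecutive. If $M_2$ is empty, the letters $\la_j$ $(j\in M_1)$ precede them, because $h(\beta)<n$. If $M_1$ is empty, the letters $\lb_i$ $(i\in M_2)$ follow them, because $h(1)=\beta$. In both cases $\kappa=\inv(P,Q)\le\mu-2$. At each point of $\Pi$, the space $Y(V_\bullet)$ is cut out of $t^{n-\mu}R$ by $\kappa$ linear equations. So $\Pi\subseteq\Sing(h)$, and $\Sigma_{P,Q}=\Pi$.

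It remains to show that, when $\kappa\le\mu-2$, the subvariety $\Pi\subseteq\Sing(h)$ lies in no admissible $\Sigma_{P,Q}$. For an admissible marking we have $m\le\inv(P,Q)+1\le\kappa+1<\mu$. So $M_1$ and $M_2$ are nonempty, and they are joined by an edge. This edge is counted by $\kappa$ but not by $\inv(P,Q)$, and hence $m\le\kappa$.

If $\Pi\subseteq\Sigma_{P,Q}$, then for general $V_\bullet\in\Pi$ the space $Y(V_\bullet)$ has a nonzero element of some rank $m_0\le\kappa$. The corresponding marking is $P_0=\{\beta-m_0+1,\dots,\beta\}$, $Q_0=\{\beta+1,\dots,\beta+m_0\}$. It begins with a letter $\la$, so $h(j)=\beta$ for $j\le\beta-m_0$. Lemma~\ref{lem:noedge} now gives $\dim Z_{P_0,Q_0}<\dim\Pi$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cells}~\textup{(2)} and \textup{(3)}]
The variety $\Pi$ is a Hessenberg-Schubert variety. Let $(P,Q)$ be admissible. The irreducible variety $Z_{P,Q}$ maps onto each of $\Flags(S)$, $\Hess_M$, and $\Flags(R/K)$. So a general point of $\Sigma_{P,Q}$ lies in the dense cell of $X_{P,Q}$. Hence $\Sigma_{P,Q}$ is the closure of a cell if and only if its dimension is $\dim X_{P,Q}$. By Lemma~\ref{lem:strata}, this means $\inv(P,Q)=m-1$. This proves (2).

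If $h(\beta)=n$, then (A2) always holds. If $h$ has at least four values, marking three factors $\la\lb$ gives an admissible marking with $\inv(P,Q)=m=3$. If $h$ has three values and $\min(p,q,p',q')\ge2$, marking the two factors $\la\la\lb\lb$ gives one with $\inv(P,Q)=m=4$.

Conversely, if $h$ has at most two values, then $\inv(P,Q)=0$ for every marking. If $h$ has three values, a marked word has the form $\la^{i}\lb^{j}\la^{i'}\lb^{j'}$ with $i\ge j$ and $j'\ge i'$. The inequality $\inv(P,Q)\ge m$ reads $ji'\ge i+i'$. It forces $j,i'\ge2$, and hence $\min(p,q,p',q')\ge2$.
\end{proof}

\section{Intersections of the components}\label{sec:intersections}

In this section we prove Theorem~\ref{thm:universal}~(3). We keep the notation of Section~\ref{sec:components}, and we first describe the boundary points of $\Sigma_{P,Q}$.

\begin{lemma}\label{lem:closure}
Let $(P,Q)$ be a marking of size $m$. Every $V_\bullet\in\Sigma_{P,Q}$ satisfies $S\subseteq V_\beta\subseteq K$ and the two conditions below, in which the primed spaces have the dimensions prescribed by $(P,Q)$.
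\begin{enumerate}
\item[(i)] There are flags $F'$ in $S$ and $E'$ in $R/K$, and $0\ne y\in S$, such that $F'_c\subseteq F_c$, $E'_c\supseteq E_c$, and $yE'_c\subseteq F'_c$ for all $c$.
\item[(ii)] There is a flag in $\Hess_M$ such that $\bar A'_c\supseteq\bar A_c$ and $\bar B'_c\subseteq\bar B_c$ for all $c$.
\end{enumerate}
Conversely, if all of this holds with $y$ of rank $m$, then $V_\bullet\in\Sigma_{P,Q}$.
\end{lemma}

\begin{proof}
The conditions are closed and hold on $\pi(Z_{P,Q})$, which proves the first claim. For the converse, concatenate the three primed flags into a complete flag of $R$. The flags of type $(P,Q)$ which induce the primed flags form a Schubert cell with respect to this flag, and this cell lies in $\pi(Z_{P,Q})$.

Let $w$ be the permutation of this cell. Each set $w([j])$ is the union of an initial interval of $[n]$ and a second interval. It is therefore the largest $j$-element set which contains the first interval and does not extend beyond the second. By the tableau criterion for the Bruhat order, the closure of the cell is defined by the corresponding inclusions of subspaces. These are the four inclusions between primed and unprimed spaces in (i) and (ii).
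\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}~\textup{(3)}]
Take $r,s,m$ and $\cP^\circ$ from Section~\ref{subsec:products}. Each $I\in\cH$ contains a nonzero form $g$ of degree $d-2k^2$. The $k^2$ forms $gx_1^{2i}x_2^{2k^2-2i}$ $(1\le i\le k^2)$ have no relation with linear coefficients. Thus $r\ge k^2$ and $s\ge k^3$. Moreover, at every point of $\cP^\circ$, a general $k^2$-dimensional subspace $U_0\subseteq U$ satisfies $\dim YU_0=k^3$.

Consider the following word with six factors:
\[
\Gamma=\la^{k^2-k}\cdot\lb^k\cdot\la\lb\cdot\la^k\lb^k\cdot\la^{k-1}\lb^{k-1}\cdot\la^k.
\]
Set $\omega'=\Gamma^k\,\la^{s-k^3}\lb^{r-k^2}\la^{m-s}\lb^{m-r}$. Define $h$ by $\omega(h)=\lb^\beta\,\omega'\,\la^{n-\beta+1}$, where $\omega'$ has $\beta-1$ letters $\la$ and $n-\beta$ letters $\lb$. Then $h(1)=\beta$ and $h(\beta)=n$.

For $l\in[k]$, define a marking $(P_l,Q_l)$ of size $m$ as follows. Mark the first factor of every copy of $\Gamma$, and all letters of $\omega'$ after $\Gamma^k$. In the $l$th copy of $\Gamma$, also mark the third and fifth factors. In the other copies, also mark the fourth factor.

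The unmarked letters in a copy of $\Gamma$ read $\lb^k\la^k\lb^k\la^k$ or $\lb^k\la\lb\la^{k-1}\lb^{k-1}\la^k$, and a matched pair encloses all of them or none. So (A1) holds. Condition (A2) holds since $h(\beta)=n$, and (A3) holds since $\inv(P_l,Q_l)\ge r(m-s)\ge m$. Hence the varieties $\Sigma_l\coloneqq\Sigma_{P_l,Q_l}$ are $k$ distinct components of $\Sing(h)$.

Define $P$ and $Q$ by
\[
|P\cap[j]|=\max_l|P_l\cap[j]|,\qquad|Q\cap[j]|=\min_l|Q_l\cap[j]|.
\]
By semicontinuity, $X\coloneqq X_{P,Q}\cap\Sigma_1\cap\dots\cap\Sigma_k$ is open in $\Sigma_1\cap\dots\cap\Sigma_k$. We claim that for a flag of type $(P,Q)$, condition (i) for $(P_l,Q_l)$ says that some $0\ne y\in R_m$ satisfies
\begin{gather}
yE^r\subseteq F^s,\qquad yE^{ik}\subseteq F^{ik^2}\quad(1\le i\le k),\label{eq:common}\\
yE^{(l-1)k+1}\subseteq F^{lk^2-k+1}.\label{eq:private}
\end{gather}
Indeed, the conditions $yE'_c\subseteq F'_c$ amount to these inclusions for $E'$ and $F'$. Each primed space that occurs in them equals its unprimed counterpart, because the dimensions prescribed by $(P_l,Q_l)$ and $(P,Q)$ agree at a suitable cut. For \eqref{eq:common}, use the cut after $\lb^{r-k^2}$ and the ends of the copies of $\Gamma$. For \eqref{eq:private}, use the cuts in the $l$th copy after the fourth factor (for $E$) and after the third factor (for $F$). Conversely, given these inclusions, we may take $F'=F$ and $E'=E$. This proves the claim.

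Let $\mathcal C$ be the variety of pairs $(F,E)$ for which \eqref{eq:common} and \eqref{eq:private} have a nonzero solution for each $l$. Let $\mathcal C^\circ\subseteq\mathcal C$ consist of the pairs such that
\begin{itemize}
\item $(Y,E^r,F^s)\in\cP^\circ$ for some $Y$, and $YE^{ik}=F^{ik^2}$ for $1\le i\le k$;
\item for each $l$, the solutions of \eqref{eq:private} in $Y$ form a line spanned by a unit $y_l$, and $y_1,\dots,y_k$ is a basis of $Y$.
\end{itemize}
Over a point of $\cP^\circ$, choose $E$ general with $E^r=U$. This determines the spaces $F^{ik^2}$, and we choose the remaining members of $F$ generally, with $F^s=U'$. Then \eqref{eq:private} imposes $k-1$ general linear conditions on $Y$, independently for each $l$. Hence $\mathcal C^\circ\to\cP^\circ_\red$ is a rational fibration.

The set $\mathcal C^\circ$ is open in $\mathcal C$. Indeed, at a point of $\mathcal C^\circ$ the solution for each $l$ is unique up to scalars, by \eqref{eq:colon}. So a nearby point of $\mathcal C$ has solutions near $y_1,\dots,y_k$. They span a $k$-dimensional space near $Y$, all of whose elements satisfy \eqref{eq:common}. Since $\cP^\circ$ is open in $\cP$ and the remaining requirements are open, the nearby point lies in $\mathcal C^\circ$.

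Let $\mathcal B\subseteq\Flags(K/S)$ be the closed subvariety where condition (ii) holds for every $l$. It is nonempty, since it contains the flags for which $V_\beta/S$ is a submodule. Consider the affine space bundle of flags of type $(P,Q)$ over \eqref{eq:bundle}. By Lemma~\ref{lem:closure}, the set $X$ lies in the preimage of $\mathcal C\times\mathcal B$ and contains the preimage of $\mathcal C^\circ\times\mathcal B$. Let $\mathcal B^\circ$ be the smooth locus of $\mathcal B$. The preimage of $\mathcal C^\circ\times\mathcal B^\circ$ is then open in $\Sigma_1\cap\dots\cap\Sigma_k$. It has a smooth surjection onto $\cP^\circ_\red$, which is stably equivalent to $\cH_\red$.
\end{proof}

\section{Future Directions and Open Problems}

Corollary~\ref{cor:murphy} uses the stratum $\Sing_5(h)$ because Vakil's examples lie in $\PP^4$.

\begin{openproblem}
What is the least $k$ for which the schemes $\Sing_k(h)$ satisfy Murphy's law?
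\end{openproblem}

When $h$ is not abelian, the flags induced on $S$ and $R/K$ can satisfy Hessenberg conditions of their own, and the proof of Lemma~\ref{lem:strata} no longer applies.

\begin{openproblem}
Determine the irreducible components of $\Sing(h)$ for non-abelian $h$. Are they always rational?
\end{openproblem}

A non-rational component would give a singular locus which is not even abstractly isomorphic to a union of Hessenberg-Schubert varieties.

\begin{thebibliography}{DMPS92}

\bibitem[ADGH18]{ADGH18}
Hiraku Abe, Lauren DeDieu, Federico Galetto, and Megumi Harada.
Geometry of Hessenberg varieties with applications to Newton--Okounkov bodies.
\emph{Selecta Math. (N.S.)}, 24(3):2129--2163, 2018.

\bibitem[AI22]{AI22}
Hiraku Abe and Erik Insko.
On singularity and normality of regular nilpotent Hessenberg varieties.
arXiv:2212.13817.

\bibitem[AT10]{AT10}
Dave Anderson and Julianna Tymoczko.
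Schubert polynomials and classes of Hessenberg varieties.
\emph{J. Algebra}, 323(10):2605--2623, 2010.

\bibitem[BC20]{BC20}
Ana B\u{a}libanu and Peter Crooks.
Perverse sheaves and the cohomology of regular Hessenberg varieties.
arXiv:2004.07970.

\bibitem[BW03]{BW03}
Sara Billey and Gregory Warrington.
Maximal singular loci of Schubert varieties in $SL(n)/B$.
\emph{Trans. Amer. Math. Soc.}, 355:3915--3945, 2003.

\bibitem[Cor03]{Cor03}
Aur\'elie Cortez.
Singularit\'es g\'en\'eriques et quasi-r\'esolutions des vari\'et\'es de Schubert pour le groupe lin\'eaire.
\emph{Adv. Math.}, 178:396--445, 2003.

\bibitem[DMPS92]{DMPS92}
Filippo De Mari, Claudio Procesi, and Mark Shayman.
Hessenberg varieties.
\emph{Trans. Amer. Math. Soc.}, 332(2):529--534, 1992.

\bibitem[EG84]{EG84}
David Eisenbud and Shiro Goto.
Linear free resolutions and minimal multiplicity.
\emph{J. Algebra}, 88:89--133, 1984.

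\bibitem[EPS22]{EPS22}
Laura Escobar, Martha Precup, and John Shareshian.
Hessenberg varieties of codimension one in the flag variety.
arXiv:2208.06299.

\bibitem[GS13]{GS13}
Colin Garnett and Bryan Shader.
The nilpotent-centralizer method for spectrally arbitrary patterns.
\emph{Linear Algebra Appl.}, 438:3836--3850, 2013.

\bibitem[Got78]{Got78}
Gerd Gotzmann.
Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom eines graduierten Ringes.
\emph{Math. Z.}, 158:61--70, 1978.

\bibitem[HP19]{HP19}
Megumi Harada and Martha Precup.
The cohomology of abelian Hessenberg varieties and the Stanley--Stembridge conjecture.
\emph{Algebr. Comb.}, 2:1059--1108, 2019.

\bibitem[HM82]{HM82}
Joe Harris and David Mumford.
On the Kodaira dimension of the moduli space of curves.
\emph{Invent. Math.}, 67:23--86, 1982.

\bibitem[HS23]{HS23}
Tatsuya Horiguchi and Tomoaki Shirato.
Coordinate rings of regular nilpotent Hessenberg varieties in the open opposite Schubert cell.
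arXiv:2302.06041.

\bibitem[IPW24]{IPW24}
Erik Insko, Martha Precup, and Alexander Woo.
Regular Hessenberg varieties for the minimal indecomposable Hessenberg space.
arXiv:2411.17487.

\bibitem[IY12]{IY12}
Erik Insko and Alexander Yong.
Patch ideals and Peterson varieties.
\emph{Transform. Groups}, 17(4):1011--1036, 2012.

\bibitem[KLR03]{KLR03}
Christian Kassel, Alain Lascoux, and Christophe Reutenauer.
The singular locus of a Schubert variety.
\emph{J. Algebra}, 269:74--108, 2003.

\bibitem[KM76]{KM76}
Finn Knudsen and David Mumford.
The projectivity of the moduli space of stable curves I: Preliminaries on ``det'' and ``Div''.
\emph{Math. Scand.}, 39:19--55, 1976.

\bibitem[Man01]{Man01}
Laurent Manivel.
Le lieu singulier des vari\'et\'es de Schubert.
\emph{Int. Math. Res. Not.}, 2001(16):849--871, 2001.

\bibitem[Mum66]{Mum66}
David Mumford.
\emph{Lectures on curves on an algebraic surface}.
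Annals of Mathematics Studies 59. Princeton University Press, 1966.

\bibitem[Tym06]{Tym06}
Julianna Tymoczko.
Linear conditions imposed on flag varieties.
\emph{Amer. J. Math.}, 128(6):1587--1604, 2006.

\bibitem[Vak06]{Vak06}
Ravi Vakil.
Murphy's law in algebraic geometry: badly-behaved deformation spaces.
\emph{Invent. Math.}, 164:569--590, 2006. arXiv:math/0411469.

\end{thebibliography}

\end{document}
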